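\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}

\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Repulsion of the nuclei in Thomas--Fermi theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a Thomas--Fermi molecule with arbitrary nuclei and an arbitrary number of electrons. We prove that its pressure is strictly positive, which settles the case of ions left open by Benguria and Lieb. More generally, Lieb conjectured that the total energy decreases, and the electronic energy increases, whenever all internuclear distances increase. We prove this for every expansion that can be carried out by an absolutely continuous motion in five dimensions, also in Thomas--Fermi--Dirac theory. This includes all expansions of molecules with at most six nuclei and all expansions of planar molecules. The proof rests on a variational problem in two extra dimensions, in which the nuclei repel each other through central pair forces.
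\end{abstract}

\maketitle

\section{The Thomas--Fermi molecule}

Thomas--Fermi (TF) theory is the simplest density functional theory of matter. It gives the leading term of the quantum ground state energy when the nuclear charges are large~\cite{LieSim-77,Lieb-81}. Take $K\geq2$ nuclei with charges $z_i>0$ at distinct points $R=(R_1,\dots,R_K)$ of $\R^3$, and write
\[
Z=\sum_i z_i,\qquad r_{ij}=|R_i-R_j|,\qquad V_R(x)=\sum_i\frac{z_i}{|x-R_i|},\qquad U(R)=\sum_{i<j}\frac{z_iz_j}{r_{ij}}.
\]
The energy of an electron density $0\leq\rho\in L^1\cap L^{5/3}(\R^3)$ in a potential $V$ is
\begin{equation}\label{functional}
\cE_V(\rho)=\int\tau(\rho)-\int V\rho+D(\rho,\rho),\qquad D(\rho,\rho)=\frac12\iint\frac{\rho(x)\rho(x')}{|x-x'|}\,dx\,dx',
\end{equation}
where $\tau(\rho)=\frac35\gamma\rho^{5/3}$ with $\gamma>0$. The electronic and total energies of $N>0$ electrons are
\begin{equation}\label{energies}
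e(N,R)=\inf\Big\{\cE_{V_R}(\rho)\;\Big|\;\int\rho\leq N\Big\},\qquad E(N,R)=e(N,R)+U(R).
\end{equation}
Imposing $\int\rho=N$ gives the same infimum, since surplus charge can be sent to infinity. The molecule is neutral if $N=Z$ and is a positive ion if $N<Z$.

By Teller's theorem~\cite{Teller-62,LieSim-77}, a TF molecule has more energy than its separated atoms. This suggests that the electrons weaken the repulsion of the nuclei but never reverse it. The suggestion has two precise forms.

\smallskip
\noindent\textbf{1.} The \emph{pressure}
\begin{equation}\label{pressure}
P(\ell)=-\frac1{3\ell^2}\,\frac{d}{d\ell}E(N,\ell R)
\end{equation}
is positive for all $N$, $R$ and $\ell>0$.

\smallskip
\noindent\textbf{2.} If $R'$ is an \emph{expansion} of $R$, meaning that $r'_{ij}\geq r_{ij}$ for all pairs, then $E(N,R')\leq E(N,R)$ and $e(N,R')\geq e(N,R)$. Moreover, the drop in $E$ is smaller when there are more electrons.

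\smallskip
Property~\textbf{1} is a theorem of Benguria and Lieb~\cite{BenLie-78} when $N=Z$. Its extension to ions, and the conjecture that Property~\textbf{2} holds, are among the open problems of Lieb's review~\cite[Section~IV]{Lieb-81}. In this paper we prove Property~\textbf{1} in full, and Property~\textbf{2} for a large class of expansions.

The basic inequalities will be proved for any function $\tau:[0,\infty)\to[0,\infty)$ such that
\begin{equation}\label{tau}
\tau\ \text{is convex},\qquad \tau(0)=0,\qquad \tau(\rho)\geq a\rho^{5/3}-b\rho\quad\text{for some }a,b>0 .
\end{equation}
This covers Thomas--Fermi--Dirac (TFD) theory, whose local energy is $\frac35\gamma\rho^{5/3}-\frac34c\rho^{4/3}$. Indeed, put $\alpha=15c^2/(64\gamma)$ and let $\tau$ be the convex hull of $\frac35\gamma\rho^{5/3}-\frac34c\rho^{4/3}+\alpha\rho$. Then $\tau$ satisfies~\eqref{tau}, and the TFD energy is $E(N,R)-\alpha N$; see~\cite[Section~VI]{Lieb-81}. The last term does not depend on $R$.

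\section{Monotonicity estimates}

Bal\`azs~\cite{Balazs-67} showed that two identical neutral TF atoms repel each other. Benguria and Lieb~\cite{BenLie-78} then proved that the pressure and the compressibility of every neutral molecule are positive. They use scaling to convert a dilation into a change of the nuclear charges. For an ion, scaling changes the chemical potential as well, and this effect has the opposite sign. Benguria~\cite{Benguria-81} obtained the monotonicity of $E$ and $e$ for two nuclei, and for certain special displacements of $K$ nuclei. The later survey~\cite{Lieb-00} still records Property~\textbf{1} for neutral molecules only, and we know of no further progress. Related monotonicity theorems for the Schr\"odinger equation with one electron are in~\cite{LieSim-78,Lieb-82}.

Property~\textbf{2} resembles the Kneser--Poulsen conjecture, according to which the volume of a union of balls grows when their centers are moved apart. Csik\'os~\cite{Csikos-98} proved that conjecture for continuous expansions. Bezdek and Connelly~\cite{BezCon-02} showed that the motion may be allowed to use two extra dimensions. We borrow their point of view.

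Call an expansion $R'$ of $R$ \emph{$d$-continuous} if there are absolutely continuous paths $X_1,\dots,X_K:[0,1]\to\R^d$ such that each distance $|X_i(t)-X_j(t)|$ is nondecreasing in $t$, equals $r_{ij}$ at $t=0$, and equals $r'_{ij}$ at $t=1$. Our main result is

\begin{teo}[\textbf{Monotonicity of the energy}]\label{thm:main}\mbox{}\\
Let $\tau$ satisfy~\eqref{tau} and let $R'$ be a $5$-continuous expansion of $R$. Then, for every $N>0$,
\begin{equation}\label{main}
0\leq E(N,R)-E(N,R')\leq U(R)-U(R').
\end{equation}
In TF theory the lower bound improves to
\begin{equation}\label{strict}
E(N,R)-E(N,R')\geq\sum_{i<j}z_iz_j\int_{r_{ij}}^{r'_{ij}}\kappa(r)\,dr,\qquad
\kappa(r)=\frac{c_0}{r^2}\exp\Big(-C_0\sqrt{Zr^3/\gamma^3}\Big),
\end{equation}
with universal constants $c_0,C_0>0$.
\end{teo}

The upper bound in~\eqref{main} says exactly that $e(N,R')\geq e(N,R)$. For motions in physical space we also obtain the last assertion of Property~\textbf{2}.

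\begin{teo}[\textbf{Dependence on the degree of ionization}]\label{thm:ion}\mbox{}\\
In TF theory, if $R'$ is a $3$-continuous expansion of $R$, then $E(N,R)-E(N,R')$ is a nonincreasing function of $N$.
\end{teo}

Dilations are $3$-continuous. By~\eqref{main} the function $\ell\mapsto E(N,\ell R)$ is locally Lipschitz, and the two theorems control all its difference quotients. In terms of the derivative~\eqref{pressure} they read as follows.

\begin{cor}[\textbf{Positivity of the pressure}]\label{cor:pressure}\mbox{}\\
In TF theory, for all nuclear charges and positions and every $N>0$,
\[
0<\frac1{3\ell^2}\sum_{i<j}z_iz_j\,r_{ij}\,\kappa(\ell r_{ij})\leq P(\ell)\leq\frac{U(R)}{3\ell^4},
\]
and $P(\ell)$ is nonincreasing in $N$. In TFD theory, $0\leq P(\ell)\leq U(R)/(3\ell^4)$.
\end{cor}

The continuity hypothesis is often automatic, by an elementary interpolation of the kind used in~\cite{BezCon-02}.

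\begin{cor}[\textbf{Expansions given by their endpoints}]\label{cor:cases}\mbox{}\\
Let $R'$ be any expansion of $R$. Theorem~\ref{thm:main} applies in each of the following cases:
\begin{enumerate}
\item $K\leq6$;
\item one of the configurations $R$, $R'$ lies in a plane;
\item all displacements $R_i'-R_i$ are parallel to a fixed plane.
\end{enumerate}
Both theorems apply if $K\leq4$, if both configurations are collinear, or if $R'$ is the image of $R$ under an affine map.
\end{cor}

\begin{proof}
Translate the two configurations so that $R_1=R_1'=0$. Let $L\subset\R^6$ be the span of the vectors $(R_i,R_i')$ and let $d=\dim L$. In cases (1)--(3) we have $d\leq5$, and in the remaining cases $d\leq3$. It suffices to show that the expansion is $d$-continuous.

Choose orthonormal coordinates $\xi_1,\dots,\xi_d$ on $L$ that diagonalize the quadratic form $(v,v')\mapsto|v|^2$. Then $|v|^2=\sum_k\alpha_k\xi_k^2$ and $|v'|^2=\sum_k(1-\alpha_k)\xi_k^2$ on $L$, with $\alpha_k\in[0,1]$. Let $X_i(t)\in\R^d$ have $k$-th component
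\[
\sqrt{(1-t)\alpha_k+t(1-\alpha_k)}\;\xi_k(R_i,R_i').
\]
These paths are absolutely continuous, and $|X_i(t)-X_j(t)|^2=(1-t)r_{ij}^2+t\,r_{ij}'^{\,2}$.
\end{proof}

\section{Proof strategy: the force rule}

The first step is to fix the chemical potential instead of $N$. For $\mu>0$ put
\[
\omega(\mu,V)=\inf_{\rho}\Big\{\cE_V(\rho)+\mu\int\rho\Big\},\qquad \Omega(\mu,R)=\omega(\mu,V_R)+U(R).
\]
Since $\tau\geq0$, assumption~\eqref{tau} gives $\tau(\rho)+\frac\mu2\rho\geq c\rho^{5/3}$ for some $c=c(\mu)>0$. Hence
\begin{equation}\label{coercive}
\cE_V(\rho)+\mu\int\rho\geq c\,\|\rho\|_{5/3}^{5/3}-\|(V-\mu/2)_+\|_{5/2}\,\|\rho\|_{5/3}.
\end{equation}
Thus $\omega(\mu,V_R)$ is finite. It is concave, and therefore continuous, in $\mu>0$. The function $e(\cdot,R)$ is convex and nonincreasing, and $\omega(\mu,V_R)=\inf_N(e(N,R)+\mu N)$. Legendre inversion gives
\begin{equation}\label{legendre}
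E(N,R)=\sup_{\mu>0}\big(\Omega(\mu,R)-\mu N\big).
\end{equation}
The bounds in~\eqref{main} and~\eqref{strict} do not involve $N$. It is therefore enough to prove them with $\Omega(\mu,\cdot)$ in place of $E(N,\cdot)$, for each $\mu>0$.

Next, let $\tau^*(t)=\sup_{\rho\geq0}(t\rho-\tau(\rho))$. This function is finite, convex and nondecreasing, and it vanishes for $t\leq0$. In TF theory $\tau^*(t)=\frac25\gamma^{-3/2}t_+^{5/2}$, which is of class $C^2$.

We may assume $\tau^*\in C^2$ in general. To see this, convolve $\tau^*$ with a smooth probability density supported in $[0,1/n]$. The result lies between $\tau^*(t-1/n)$ and $\tau^*(t)$. It is thus the Legendre transform of a function $\tau_n$ that satisfies~\eqref{tau} and $\tau\leq\tau_n\leq\tau+\rho/n$. The corresponding $\omega$ lies between $\omega(\mu,V_R)$ and $\omega(\mu+1/n,V_R)$, and we can let $n\to\infty$.

Finally we smear the nuclei. Write points of $\R^5$ as $X=(x,y)\in\R^3\times\R^2$, and identify $\R^3$ with $\{y=0\}$. Let $\eta_\eps$ be the uniform probability measure on the three-dimensional ball $\{|x|\leq\eps,\ y=0\}$. A \emph{nuclear measure} is a measure on $\R^5$ of the form
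\begin{equation}\label{nuclear}
m=\sum_iz_i\,\eta_\eps(\cdot-X_i),\qquad X_i\in\R^5 .
\end{equation}
Its Coulomb potential is $V_m=|X|^{-1}*m$, and $V_m\leq M:=3Z/(2\eps)$. Define
\begin{equation}\label{def f}
f(t)=4\pi(\tau^*)'(t-\mu)\qquad\text{for }t\leq M,
\end{equation}
and continue $f$ affinely for $t>M$ so that $f\in C^1$. Then $f'$ is bounded and nonnegative, and $f(t)=0$ for $t\leq\mu$. For a nuclear measure in $\R^3$, the TF equation is $-\Delta\phi+f(\phi)=4\pi m$.

We now introduce an auxiliary maximization problem in five dimensions:
\begin{equation}\label{aux}
\cA(m)=\sup_{\Phi\in\dot H^2(\R^5)}\Big\{\int\Phi\,dm-\frac1{32\pi^2}\int_{\R^5}\big(-\Delta\Phi+f(\Phi)\big)^2\Big\}.
\end{equation}
Here $\dot H^2(\R^5)$ is the completion of $C_c^\infty(\R^5)$ in the norm $\|\Delta\Phi\|_2$. The square of an elliptic equation in dimension $d+2$ is the functional behind the dimensional reduction of Parisi and Sourlas~\cite{ParSou-79}; see~\cite{BryImb-03} for a rigorous instance of that phenomenon. The reduction we need is deterministic and is proved directly below.

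For a bounded Borel function $W\geq0$ on $\R^5$ let
\begin{equation}\label{FK}
G_W(X,X')=8\pi^2\int_0^\infty\frac{e^{-|X-X'|^2/4t}}{(4\pi t)^{5/2}}\;\mathbb E\Big[e^{-\int_0^tW(b_s)\,ds}\Big]\,dt .
\end{equation}
Here $b$ is the Brownian bridge, for the generator $\Delta$, from $X$ to $X'$ in time $t$. We use the following standard facts about this kernel~\cite{Simon-82}:
\begin{enumerate}
\item $(-\Delta+W)G_W(\cdot,X')=8\pi^2\delta_{X'}$, and $G_0(X,X')=|X-X'|^{-3}$.
\item $G_W$ is symmetric and is continuous off the diagonal.
\item $0\leq G_{W_1}\leq G_{W_2}$ if $W_1\geq W_2$. In particular $G_W\leq|X-X'|^{-3}$.
\end{enumerate}

The key property of~\eqref{aux} is the following.

\begin{lem}[\textbf{Force rule}]\label{lem:force}\mbox{}\\
For every nuclear measure $m$ the supremum~\eqref{aux} is attained. Every maximizer $\Phi$ is of class $C^1$, tends to zero at infinity, and satisfies $\Phi\leq V_m$. With $W=f'(\Phi)$,
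\begin{equation}\label{force}
\nabla\Phi(X)=-\int(X-X')\,G_W(X,X')\,dm(X')\qquad\text{for all }X\in\R^5.
\end{equation}
\end{lem}

For $W=0$ this is Coulomb's law. In general it says two things about the screened field:

\smallskip
\noindent$\bullet$ each element of nuclear charge pushes every other one directly away from itself, with an equal and opposite reaction;

\noindent$\bullet$ the electrons, however they are distributed, only reduce the strength of this push.

\smallskip
The next lemma connects~\eqref{aux} with the molecule.

\begin{lem}[\textbf{Dimensional reduction}]\label{lem:reduction}\mbox{}\\
Let $m$ be a nuclear measure supported in $\R^3$ and let $\Phi$ be a maximizer. Then $\phi=\Phi(\cdot,0)$ solves $-\Delta\phi+f(\phi)=4\pi m$ in $\R^3$, and
\begin{equation}\label{reduction}
\cA(m)=\omega(\mu,V_m)+D(m,m).
\end{equation}
\end{lem}

For Theorem~\ref{thm:ion} we also need to compare two chemical potentials.

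\begin{lem}[\textbf{Comparison}]\label{lem:comparison}\mbox{}\\
Let $m$ be a nuclear measure supported in $\R^3$. Let $\Phi_1,\Phi_2$ be maximizers for the chemical potentials $\mu_1<\mu_2$. Then $\Phi_1-\mu_1\geq\Phi_2-\mu_2$ on all of $\R^5$.
\end{lem}

The three lemmas are proved in the Appendix. We now deduce the theorems from them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X_i(t)\in\R^5$ be the paths in the definition, and put $r_{ij}(t)=|X_i(t)-X_j(t)|$. The initial and final configurations are congruent to $R$ and $R'$. After adding a rigid motion at each end of the path, we may assume that they lie in $\R^3$. Since the energy depends only on the distances, we may take them to be $R$ and $R'$.

Fix $\mu>0$ and $\eps<\frac14\min r_{ij}$. Let $\eta_{i,t}=\eta_\eps(\cdot-X_i(t))$, $m_t=\sum_iz_i\eta_{i,t}$ and $A(t)=\cA(m_t)$. For each $t$ choose a maximizer $\Phi_t$, and call the associated kernel $G_t$. Using $\Phi_t$ as a trial function gives
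\begin{equation}\label{trial}
A(s)\geq A(t)+\int\Phi_t\,d(m_s-m_t).
\end{equation}
By~\eqref{force}, $|\nabla\Phi_t|\leq|X|^{-2}*m_t\leq CZ\eps^{-2}$ uniformly in $t$. Hence~\eqref{trial}, applied also with $s$ and $t$ exchanged, shows that $A$ is absolutely continuous.

Let $t\in(0,1)$ be a point where $A$ and all the $X_i$ are differentiable. The two sides of~\eqref{trial} agree at $s=t$, so they have the same derivative there. With~\eqref{force} and the symmetry of $G_t$ we find
\begin{align*}
-\dot A&=-\sum_iz_i\,\dot X_i\cdot\int\nabla\Phi_t\,d\eta_{i,t}\\
&=\sum_{i<j}z_iz_j\iint(\dot X_i-\dot X_j)\cdot(X-X')\,G_t(X,X')\,d\eta_{i,t}(X)\,d\eta_{j,t}(X').
\end{align*}
All integrals converge absolutely, and the terms $i=j$ vanish by antisymmetry. In the remaining terms $X-X'$ differs from $X_i-X_j$ by at most $2\eps$. Also $(\dot X_i-\dot X_j)\cdot(X_i-X_j)=r_{ij}\dot r_{ij}$. Therefore
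\begin{equation}\label{derivative}
\Big|\dot A+\sum_{i<j}z_iz_j\,g_{ij}\,r_{ij}\,\dot r_{ij}\Big|\leq C\eps\sum_i|\dot X_i|,\qquad g_{ij}=\iint G_t\,d\eta_{i,t}\,d\eta_{j,t},
\end{equation}
where $C$ depends only on the charges and the initial distances.

Now $0\leq g_{ij}\leq(r_{ij}(t)-2\eps)^{-3}$ and $\dot r_{ij}\geq0$. Integrating the resulting bounds on $\dot A$ gives
\begin{equation}\label{integrated}
-O(\eps)\leq A(0)-A(1)\leq U(R)-U(R')+O(\eps).
\end{equation}
By Lemma~\ref{lem:reduction} and Newton's theorem,
\[
A(0)=\omega(\mu,V_{m_0})+U(R)+D(\eta_\eps,\eta_\eps)\sum_iz_i^2,
\]
and likewise for $A(1)$. The last term cancels in the difference.

On $\R^3$ we have $V_{m_0}\leq V_R$, and $V_R-V_{m_0}\to0$ in $L^{5/2}$ as $\eps\to0$. By~\eqref{coercive}, approximate minimizers are bounded in $L^{5/3}$ uniformly in $\eps$. Hence $\omega(\mu,V_{m_0})\to\omega(\mu,V_R)$, and similarly at $t=1$. Thus
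\begin{equation}\label{limit}
A(0)-A(1)\longrightarrow\Omega(\mu,R)-\Omega(\mu,R')\qquad\text{as }\eps\to0 .
\end{equation}
Together with~\eqref{integrated} and~\eqref{legendre}, this proves~\eqref{main}.

For~\eqref{strict} we need a lower bound on the kernel. In TF theory, $\Phi\leq V_m$ implies $W\leq6\pi\gamma^{-3/2}V_m^{1/2}$. The bridge position $b_s$ in~\eqref{FK} is Gaussian, with variance $2s(t-s)/t$ in each coordinate. Whatever its mean,
\[
\mathbb E\,V_m(b_s)\leq CZ\Big(\frac{s(t-s)}t\Big)^{-1/2},\qquad\text{and so}\qquad
\mathbb E\int_0^tW(b_s)\,ds\leq C\gamma^{-3/2}Z^{1/2}t^{3/4},
\]
with universal constants. Put $r=|X-X'|$, apply Jensen's inequality in~\eqref{FK}, and keep only the times $t\in[r^2,2r^2]$. This gives $G_W(X,X')\geq\kappa(r)/r$ for suitable $c_0$ and $C_0$.

Since $\kappa(r)/r$ is decreasing, $g_{ij}\geq\kappa(r_{ij}(t)+2\eps)/(r_{ij}(t)+2\eps)$. Insert this in~\eqref{derivative}, integrate, and use~\eqref{limit} and~\eqref{legendre} to obtain~\eqref{strict}.
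\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ion}]
Now the whole path lies in $\R^3$, so Lemma~\ref{lem:comparison} applies at every time. Let $\mu_1<\mu_2$. In TF theory $(\tau^*)''$ is nondecreasing. The potentials $W_k=4\pi(\tau^*)''(\Phi_k-\mu_k)$ therefore satisfy $W_1\geq W_2$, and $G_{W_1}\leq G_{W_2}$.

Subtract the two versions of~\eqref{derivative}, integrate in $t$, and use~\eqref{limit}. We conclude that
\begin{equation}\label{mono mu}
\Omega(\mu,R)-\Omega(\mu,R')\quad\text{is nondecreasing in }\mu .
\end{equation}

Let $N_1<N_2$ and $\mu,\mu'>0$. We claim that
\begin{equation}\label{exchange}
\Omega(\mu,R)-\mu N_2+\Omega(\mu',R')-\mu'N_1\leq E(N_1,R)+E(N_2,R').
\end{equation}
If $\mu\geq\mu'$, the left side does not decrease when $N_1$ and $N_2$ are exchanged. If $\mu<\mu'$, then by~\eqref{mono mu} it does not decrease when $R$ and $R'$ are exchanged. In both cases~\eqref{legendre} gives~\eqref{exchange}.

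Taking the supremum over $\mu$ and $\mu'$ yields $E(N_2,R)+E(N_1,R')\leq E(N_1,R)+E(N_2,R')$, which is the assertion.
\end{proof}

\section{Conclusion}

We have shown that the screened field of the nuclei in TF theory is a superposition of central repulsive forces, none of them stronger than the bare Coulomb force. As a result, the pressure of every TF molecule is positive, whatever its charge. The monotonicity of $E$ and $e$ conjectured by Lieb holds for all $5$-continuous expansions, in both TF and TFD theory.

Two questions are not settled here. The first is Property~\textbf{2} for completely general expansions. By the proof of Corollary~\ref{cor:cases}, every expansion is $6$-continuous, but five dimensions do not always suffice~\cite{BelCon-07}. This is the same missing dimension that separates the theorem of Bezdek and Connelly from the Kneser--Poulsen conjecture in $\R^3$. Moreover, we have proved the monotonicity in $N$ only for $3$-continuous expansions. The second question is the positivity of the compressibility of ions, which concerns the second derivative of the energy.

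\appendix

\section{Proof of the main Lemmas}

We use the following identities in $\R^5$:
\[
-\Delta|X|^{-3}=8\pi^2\delta_0,\qquad-\Delta|X|^{-1}=2|X|^{-3},\qquad|X|^{-3}*|X|^{-3}=4\pi^2|X|^{-1}.
\]
We also use a Liouville property. If $W\geq0$ is bounded and $h\in L^p(\R^5)$ with $1\leq p<\infty$, then
\begin{equation}\label{liouville}
(-\Delta+W)h=0\quad\Longrightarrow\quad h=0 .
\end{equation}
Indeed, $|h|$ is subharmonic by Kato's inequality~\cite{Kato-72}, and a nonnegative subharmonic function in $L^p$ vanishes by the mean value inequality.

\begin{proof}[Proof of Lemma~\ref{lem:force}]
\emph{Existence.} Every $\Phi\in\dot H^2(\R^5)$ satisfies $\Phi\in L^{10}$, $\nabla\Phi\in L^{10/3}$ and
\begin{equation}\label{representation}
8\pi^2\,\Phi=|X|^{-3}*(-\Delta\Phi).
\end{equation}
The function $u_0=|X|^{-3}*m$ has only logarithmic singularities, on the balls carrying $m$, and it is $O(|X|^{-3})$ at infinity. Thus $u_0\in L^p$ for all $p\in(5/3,\infty)$. In particular,
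\[
\int\Phi\,dm=\frac1{8\pi^2}\int u_0\,(-\Delta\Phi)
\]
is a bounded linear functional on $\dot H^2$.

Since $f$ is Lipschitz and vanishes on $(-\infty,\mu]$, we have $0\leq f(t)\leq C|t|^5$. Hence $\Phi\mapsto f(\Phi)$ is bounded and continuous from $L^{10}$ to $L^2$. For $\Phi\in C_c^\infty$,
\[
\int(-\Delta\Phi)f(\Phi)=\int f'(\Phi)|\nabla\Phi|^2\geq0 .
\]
By density, $\|-\Delta\Phi+f(\Phi)\|_2\geq\|\Delta\Phi\|_2$ on $\dot H^2$.

A maximizing sequence $\Phi_n$ is therefore bounded. Along a subsequence it converges weakly and almost everywhere to some $\Phi$. Then $f(\Phi_n)$ converges weakly in $L^2$ to $f(\Phi)$. By weak lower semicontinuity of the $L^2$ norm, $\Phi$ is a maximizer.

\smallskip
\emph{The equations.} Let $\Phi$ be any maximizer, and put $u=\frac12(-\Delta\Phi+f(\Phi))\in L^2$ and $W=f'(\Phi)$. Varying $\Phi$ by test functions gives, in the sense of distributions,
\begin{equation}\label{system}
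-\Delta\Phi+f(\Phi)=2u,\qquad(-\Delta+W)u=8\pi^2m .
\end{equation}
By~\eqref{liouville} with $p=2$,
\begin{equation}\label{u}
u(X)=\int G_W(X,X')\,dm(X'),\qquad0\leq u\leq u_0 .
\end{equation}
From~\eqref{representation} and $f\geq0$ we get $\Phi\leq(4\pi^2)^{-1}|X|^{-3}*u_0=V_m$. Consequently $f(\Phi)$ is bounded, and it is supported in the compact set $\{V_m\geq\mu\}$. It follows that $\Delta\Phi\in L^p$ for all $p\in(5/3,\infty)$, so $\Phi\in C^1$. Formula~\eqref{representation} also shows that $\Phi\to0$ at infinity.

\smallskip
\emph{The force rule.} Let $X^k$ denote the $k$-th coordinate of $X$. Differentiating the first equation in~\eqref{system}, and multiplying the second by $X^k$, we obtain
\[
(-\Delta+W)\,\partial_k\Phi=2\,\partial_ku,\qquad
(-\Delta+W)(X^ku)=8\pi^2X^km-2\,\partial_ku .
\]
The terms $\partial_ku$ cancel on addition. Hence
\[
h(X)=\partial_k\Phi(X)+X^ku(X)-\int G_W(X,X')\,X'^k\,dm(X')
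\]
solves $(-\Delta+W)h=0$. Each of its three terms lies in $L^{10/3}$; for the second, note that $|X|u_0=O(|X|^{-2})$ at infinity. So $h=0$ by~\eqref{liouville}. In view of~\eqref{u}, this is~\eqref{force} for almost every $X$.

The integrand in~\eqref{force} is continuous off the diagonal and is bounded by $|X-X'|^{-2}$. Moreover, $m(B)\leq Cr^3$ for every ball $B$ of radius $r$. The right side of~\eqref{force} is therefore continuous, and the identity holds everywhere.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Since $m$ is supported in $\{y=0\}$, the last two components of~\eqref{force} read
\begin{equation}\label{radial}
\nabla_y\Phi=-y\,u\qquad(y\neq0).
\end{equation}
Hence $\Phi$ depends on $y$ only through $r=|y|$, and $ru=-\partial_r\Phi$. Because $\Phi\to0$ at infinity and $f(0)=0$,
\[
\int_{\R^2}u\,dy=2\pi\phi(x),\qquad
\int_{\R^2}Wu\,dy=-2\pi\int_0^\infty\partial_r\big(f(\Phi)\big)\,dr=2\pi f(\phi(x)).
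\]
Test the second equation in~\eqref{system} against $\zeta(x)\chi(y/L)$, where $\zeta\in C_c^\infty(\R^3)$ and $\chi\in C_c^\infty(\R^2)$ equals $1$ near the origin. The function $u$ is integrable on $\operatorname{supp}\zeta\times\R^2$, so the term containing $\Delta\chi$ disappears as $L\to\infty$. We obtain $-\Delta\phi+f(\phi)=4\pi m$.

Put $\rho=f(\phi)/4\pi$. This density is bounded and has compact support, and $\phi=|x|^{-1}*(m-\rho)$ because $\phi$ vanishes at infinity. Since $\phi\leq M$, definition~\eqref{def f} gives $\rho=(\tau^*)'(\phi-\mu)$. In other words, $\phi-\mu$ is a subgradient of $\tau$ at $\rho$.

For any other density $\tilde\rho$, the functional $\cE_{V_m}+\mu\int$ exceeds its value at $\rho$ by
\[
\int\big[\tau(\tilde\rho)-\tau(\rho)-(\phi-\mu)(\tilde\rho-\rho)\big]+D(\tilde\rho-\rho,\tilde\rho-\rho)\geq0 .
\]
Thus $\rho$ is a minimizer for $\omega(\mu,V_m)$.

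To prove~\eqref{reduction}, apply all of the above to $sm$ with $0<s\leq1$, keeping the same $f$. This produces $\Phi_s$, $\phi_s$ and $\rho_s$. The function $s\mapsto\cA(sm)$ is finite and convex on $\R$, and $\int\Phi_s\,dm=\int\phi_s\,dm$ is a subgradient at $s$. The function $s\mapsto\omega(\mu,sV_m)$ is finite and concave on $\R$, and $-\int V_m\rho_s$ is a supergradient at $s$. Both functions are Lipschitz on $[0,1]$ and vanish at $s=0$. For almost every $s\in(0,1)$,
\[
\frac d{ds}\Big(\omega(\mu,sV_m)+s^2D(m,m)\Big)=s\int V_m\,dm-\int V_m\rho_s=\int\phi_s\,dm=\frac d{ds}\cA(sm).
\]
Integrating over $[0,1]$ gives~\eqref{reduction}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comparison}]
Put $\Psi_k=\Phi_k-\mu_k$, $w=\Psi_2-\Psi_1$ and $F=4\pi(\tau^*)'$. The function $w$ is continuous and tends to $\mu_1-\mu_2<0$ at infinity. The function $F$ is nondecreasing.

On $\R^3$, Lemma~\ref{lem:reduction} gives $\Delta_xw=F(\Psi_2)-F(\Psi_1)$. Thus $w(\cdot,0)$ is subharmonic on the bounded open set where it is positive, and it vanishes on the boundary of that set. The set must be empty, so $w\leq0$ on $\{y=0\}$.

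On $\{y\neq0\}$, elliptic regularity in~\eqref{system} shows that $\Phi_k\in C^2$. By~\eqref{system} and~\eqref{radial},
\[
\Delta w-\frac{2y}{|y|^2}\cdot\nabla_yw=F(\Psi_2)-F(\Psi_1).
\]
The right side is nonnegative wherever $w>0$. If $w$ had a positive maximum, it would be attained in the connected open set $\{y\neq0\}$. By the strong maximum principle, the set where it is attained would be both open and closed there. Then $w$ would be a positive constant on $\{y\neq0\}$, which contradicts its limit at infinity.
\end{proof}

\end{document}
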